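\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Martingales with jumps and fractional harmonic maps]{Martingales with jumps and fractional harmonic maps in sets of positive reach}
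\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the terminal value problem for martingales with jumps in a closed set of positive reach, when the data lie in a ball whose radius is smaller than the reach. The filtration is arbitrary, and the set need not be smooth. Under the same condition, we prove that the Dirichlet problem for fractional harmonic maps into a closed submanifold has exactly one small solution, and that this solution is the unique minimizer of the energy. These are nonlocal counterparts of the theorems of Hildebrandt--Kaul--Widman, J\"ager--Kaul and Kendall. The bound on the radius is optimal in both problems.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet problem for harmonic maps is well posed when the data lie in a regular geodesic ball, the model case being a compact part of an open hemisphere. Existence is due to Hildebrandt, Kaul and Widman \cite{HKW}, and uniqueness to J\"ager and Kaul \cite{JK79}. The probabilistic form of the problem asks for a manifold-valued martingale with a given terminal value. For continuous martingales, it was solved in \cite{Ken,Pic91b,Dar,Arn} under convexity conditions on the intrinsic geometry of the target.

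If the Laplacian is replaced by a nonlocal operator, one obtains the fractional harmonic maps of Da Lio and Rivi\`ere \cite{DR}. Their regularity has been studied extensively, see, e.g., \cite{MPS,KNS}. In particular, Caffarelli and D\'avila \cite{CD} proved interior H\"older estimates for fractional systems under a condition on the size of the solution. Okazaki \cite{Oka1,Oka2} showed that these maps correspond to martingales with jumps in the sense of Picard \cite{Pic91a}. The jumps are measured along chords, so the problem depends on the embedding of the target. An intrinsic condition cannot suffice: uniqueness already fails on a half-circle, which is isometric to a segment (see Section \ref{se:maps}). This raises the question of what should replace the regular ball. For smooth manifolds, Picard \cite{Pic94} constructed c\`adl\`ag martingales with a prescribed terminal value under convexity hypotheses on the target. To our knowledge, neither an explicit optimal condition valid for all targets nor a J\"ager--Kaul theorem for fractional harmonic maps into general manifolds was available.

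A related question concerns targets with a boundary or with singularities. A martingale in such a set solves a reflected backward equation with zero generator, and it plays the role of a conditional expectation constrained to stay in the set. In non-convex sets, existence is known in the Brownian filtration. It was proved in \cite{CNR} for smooth weakly star-shaped domains, with Markovian or small data, and in \cite{ACNR} for a class of simply connected planar domains. Both papers allow a generator, which we do not consider. Both proceed by approximation with Markovian data, a tool that a general filtration does not provide.

We answer the two questions with a single condition: \emph{the data lie in a Euclidean ball whose radius is smaller than the reach of the target}. For a sphere, this is the classical condition of lying in a compact part of an open hemisphere. Under this condition, every terminal value is attained by a unique small martingale, in every filtration and every closed set of positive reach. For fractional harmonic maps, the small solution exists, is unique, and has strictly less energy than every other map with the same exterior data, however large its range.

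Several ingredients of the proofs are known. The comparison of two reflected processes through the exterior sphere inequality goes back to \cite{LS}. Its backward version, together with the control of the reflection by the bracket and by the squared norm, is used in \cite{CNR}. Dividing the distance between two solutions by a positive concave function is the method of \cite{JK79,Ken,Pic91b}. Backward iterations of means appear in \cite{Ken,Pic94,Stu,ACNR}, and deformations of the terminal value in \cite{Arn}. We add two things. The first is an explicit barrier that remains valid for jumps of any size, up to the optimal radius. The second is a defect, attached to a grid of predictable times, which decreases quadratically under a suitable refinement of the grid. This estimate replaces the smoothness of the target, the Markov structure and all compactness arguments.

Section \ref{subse:setup} fixes the framework. Section \ref{se:geometry} constructs the barrier and proves stability (Proposition \ref{prop:stab}). Section \ref{se:exist} contains the well-posedness result for martingales (Theorem \ref{thm:main}). Section \ref{se:markov} treats deterministic grids and derives a product formula for Feller semigroups. Section \ref{se:maps} proves the result on fractional harmonic maps (Theorem \ref{thm:maps}) and shows that the radius cannot be increased.

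\subsection{Framework and standing assumption}\label{subse:setup}

Let $K\subset\R^m$ be closed, and let $d_K$ be the distance to $K$. For $y\in K$, the normal cone $N(y)$ consists of the vectors $\nu$ for which there is $c\ge0$ such that $\nu\cdot(z-y)\le c|z-y|^2$ for all $z\in K$. We set $K_\rho:=\{y\in K:|y|\le\rho\}$. After a translation and a dilation, our condition takes the following form, which is in force in all the statements below.

\begin{Assumption}\label{ass}
The reach of $K$ is at least $1$: every $x$ with $d_K(x)<1$ has a unique nearest point $P(x)$ in $K$. The number $r\in(0,1)$ is fixed, and $K_r\neq\emptyset$.
\end{Assumption}

We use the following facts from \cite[Theorem 4.8]{Fed}. The map $P$ is Lipschitz on $\{d_K\le r\}$, the vector $x-P(x)$ belongs to $N(P(x))$, and
\begin{equation}\label{eq:sphere}
\nu\cdot(z-y)\le\tfrac12|\nu|\,|z-y|^2,\qquad y,z\in K,\quad\nu\in N(y).
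\end{equation}

Let $(\Omega,\cF_\infty,(\cF_t)_{t\ge0},\PP)$ satisfy the usual conditions, with $\cF_\infty=\bigvee_t\cF_t$. A finite horizon corresponds to a filtration that is eventually constant. Semimartingales and nondecreasing processes are c\`adl\`ag. The letter $\sigma$ denotes a finite stopping time, and $\E_\sigma:=\E[\,\cdot\,|\cF_\sigma]$. For a process, $\|\cdot\|_\infty$ is the essential supremum of its uniform norm.

A bounded semimartingale has a canonical decomposition $Y=Y_0+M+A$. Here $M$ is a locally bounded local martingale, $A$ is predictable with finite variation, and $M_0=A_0=0$. We denote by $V$ the variation process of $A$ and write $\ud A=\nu\,\ud V$, with $\nu$ predictable and $|\nu|=1$. The brackets $[Y]$ and $\br M$ start at zero and are summed over the coordinates. The objects attached to $Y'$ or $Y^n$ carry the same superscript.

\begin{Definition}
A bounded $K$-valued semimartingale $Y$ is a \emph{$K$-martingale} if
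\[
\nu_t\in N(Y_{t-}),\qquad \ud V\,\ud\PP\text{-a.e.}
\]
Its terminal value is $Y_\infty:=\lim_{t\to\infty}Y_t$, when this limit exists a.s.
\end{Definition}

For a submanifold, this is the notion of martingale with jumps used in \cite{Oka1,Oka2}, without killing. For a continuous process in the closure of a domain, it is the notion used in \cite{ACNR}.

We end with some standard facts, for which we refer to \cite{DM,JS}. We write $\ud X\succeq\ud X'$ if $X-X'$ is the sum of a local martingale and an adapted nondecreasing process. This relation is preserved by bounded nonnegative predictable integrands. Since $[M,A]$ is a local martingale, we have $\ud[Y]\succeq\ud\br M$. A bounded process with $\ud X\succeq0$ is a submartingale, and thus converges. If $X$ is bounded and convergent, and $\ud X\succeq\ud B-\ud B'$ with $B,B'$ adapted and nondecreasing, then localization gives
\begin{equation}\label{eq:loc}
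X_\sigma+\E_\sigma[B_\infty-B_\sigma]\le\E_\sigma[X_\infty+B'_\infty-B'_\sigma].
\end{equation}
If $f$ is convex and $C^1$ on a compact convex set containing the values of a semimartingale $X$, then Riemann sums show that
\begin{equation}\label{eq:convex}
f(X)-\int_0^\cdot\nabla f(X_-)\cdot\ud X\quad\text{is nondecreasing.}
\end{equation}
Finally, a predictable nondecreasing process $C$ is identified with a random measure on $(0,\infty)$. We set $\|C\|_*:=\sup_\sigma\|\E_\sigma[C_\infty-C_\sigma]\|_\infty$. The energy inequality reads
\begin{equation}\label{eq:energy}
\E_\sigma[(C_\infty-C_\sigma)^2]\le2\|C\|_*^2.
\end{equation}

\section{Geometric inequalities and a priori estimates}\label{se:geometry}

In this section, we construct the barrier and use it to compare two processes whose drifts are normal to $K$.

\subsection{The barrier function}

Set $q:=1/r$ and $p:=1/(1-r)$, so that $(p-1)q=p$. For $|y|\le r$, define
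\[
\psi(y):=\big((1-|y|)e^{|y|}\big)^q,\qquad\mu(y):=\frac{q\,\psi(y)}{1-|y|}.
\]
Both functions are Lipschitz, and $\psi$ takes values in $[c_r,1]$, where $c_r:=((1-r)e^r)^q>0$.

\begin{Lemma}\label{le:barrier}
We have $\psi(y)=F(|y|^2)$, where $F$ is concave and $C^1$ on $[0,r^2]$ and $F'(|y|^2)=-\mu(y)/2$. In particular,
\begin{equation}\label{eq:barrier}
\psi(z)\le\psi(y)-\tfrac12\mu(y)\big(|z|^2-|y|^2\big),\qquad|y|,|z|\le r.
\end{equation}
\end{Lemma}

\begin{proof}
Regard $\psi$ and $\mu$ as functions of $t=|y|$. Then $(\log\psi)'=-qt/(1-t)$, which gives the formula for $F'$. Moreover, $(\log\mu)'=(1-qt)/(1-t)\ge0$ on $[0,r]$. Hence $F'$ is nonincreasing.
\end{proof}

\subsection{Projected means}

The next lemma describes one step of the scheme studied in Section \ref{se:exist}.

\begin{Lemma}\label{le:step}
Let $\zeta$ be a $K_r$-valued random variable, let $\cG$ be a sub-$\sigma$-field, and set $\bar\zeta:=\E[\zeta|\cG]$. Then $d_K(\bar\zeta)\le r$. The variables $y:=P(\bar\zeta)$ and $a:=\bar\zeta-y$ satisfy $y\in K_r$ and
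\[
|a|\le\E\big[|\zeta-\bar\zeta|^2\,\big|\,\cG\big],\qquad
\E[\psi(\zeta)|\cG]\le\psi(y)-q\,\psi(y)|a|.
\]
In particular, $P$ is a Lipschitz map from the convex hull of $K_r$ onto $K_r$.
\end{Lemma}

\begin{proof}
All expectations are conditional on $\cG$. First, $d_K(\bar\zeta)^2\le\E|\zeta-\bar\zeta|^2\le r^2$. By \eqref{eq:sphere},
\[
|a|^2=\E[a\cdot(\zeta-y)]\le\tfrac12|a|\,\E|\zeta-y|^2.
\]
Hence $2|a|\le\E|\zeta-y|^2=|a|^2+\E|\zeta-\bar\zeta|^2$. As $|a|<1$, the bound on $|a|$ follows. Next,
\begin{equation}\label{eq:step}
r^2\ge\E|\zeta|^2=|y|^2+2y\cdot a+\E|\zeta-y|^2\ge|y|^2+2(1-|y|)|a|.
\end{equation}
The right-hand side equals $1+(|y|-1)(|y|+1-2|a|)$, which is at least $1$ if $|y|\ge1$. Thus $|y|<1$, and then \eqref{eq:step} gives $|y|\le r$. The bound on $\E\psi(\zeta)$ follows from \eqref{eq:barrier} and \eqref{eq:step}. For the last assertion, take $\zeta$ finitely valued and $\cG$ trivial.
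\end{proof}

\subsection{Control of the drift}

We need a continuous-time version of the inequality $2|a|\le\E|\zeta-y|^2$. Since $K$ is not smooth, we obtain it from an It\^o inequality with an arbitrary subgradient, in the spirit of \cite{CP}.

\begin{Lemma}\label{le:drift}
If $Y$ is a $K$-martingale with $|Y|\le1$, then $\ud[Y]\succeq2\,\ud V$.
\end{Lemma}

\begin{proof}
By \eqref{eq:sphere}, the graph of $N$ is closed. We redefine $\nu$ as $0$ on the predictable set $\{\nu\notin N(Y_-)\}$. Consider the convex Lipschitz function
\[
f(x):=\sup\big\{\tfrac12|y|^2+(y+n)\cdot(x-y):\ y\in K_1,\ n\in N(y),\ |n|\le1\big\}.
\]
Inequality \eqref{eq:sphere} shows that $f(z)=|z|^2/2$ on $K_1$. Consequently, $Y_{t-}+\nu_t\in\partial f(Y_{t-})$.

For $v\in\R^m$, let $g_v(x)$ be the point of $\partial f(x)$ closest to $v$. The Moreau envelopes of $x\mapsto f(x)-v\cdot x$ are convex and $C^1$, and converge pointwise to this function. Their gradients are uniformly bounded and converge pointwise to the subgradient of least norm, which is $g_v-v$ (see \cite[Propositions 2.6 and 2.11]{Bre}). By \eqref{eq:convex} and dominated convergence for stochastic integrals, $f(Y)-\int g_v(Y_-)\cdot\ud Y$ is nondecreasing.

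Given $\varepsilon>0$, choose a finitely valued predictable process $(v_t)$ within distance $\varepsilon$ of $Y_-+\nu$. We integrate the indicator of $\{v_t=v\}$ against the preceding process and sum over $v$. This shows that $f(Y)-\int g_{v_t}(Y_{t-})\cdot\ud Y_t$ is nondecreasing. The integrand is within distance $2\varepsilon$ of $Y_-+\nu$. Letting $\varepsilon\to0$, we find that
\[
\tfrac12|Y|^2-\tfrac12|Y_0|^2-\int_0^\cdot(Y_-+\nu)\cdot\ud Y=\tfrac12[Y]-V-\int_0^\cdot\nu\cdot\ud M
\]
is nondecreasing.
\end{proof}

The following class contains both the $K$-martingales and their approximations. Its elements are allowed to leave $K$ when their drift is inactive.

\begin{Definition}\label{def:adm}
A semimartingale $Y$ is \emph{admissible} if $|Y|\le r$, the limit $Y_\infty$ exists, and:
\begin{enumerate}
\item[(i)] $Y_{t-}\in K$ and $\nu_t\in N(Y_{t-})$, $\ud V\,\ud\PP$-a.e.;
\item[(ii)] there is a $[c_r,1]$-valued semimartingale $h$ with $\ud h\preceq-q\,h_-\ud V$.
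\end{enumerate}
\end{Definition}

Applying \eqref{eq:loc} to $-h$, and then to $\ud|Y|^2\succeq\ud\br M-2\,\ud V$, we see that every admissible process satisfies
\begin{equation}\label{eq:apriori}
\|V\|_*\le1/c_r,\qquad\|\br M\|_*\le1+2/c_r.
\end{equation}

\begin{Proposition}\label{prop:adm}
A $K$-martingale with $|Y|\le1$ and $Y_\infty\in K_r$ is admissible.
\end{Proposition}

\begin{proof}
Lemma \ref{le:drift} gives
\[
\ud|Y|^2=2Y_-\cdot\ud Y+\ud[Y]\succeq2(1-|Y_-|)\,\ud V\succeq0.
\]
Thus $|Y|^2$ is a bounded submartingale, and $|Y|\le r$. By Lemma \ref{le:barrier} and \eqref{eq:convex}, the process $h:=\psi(Y)$ satisfies
\[
\ud h\preceq-\tfrac12\mu(Y_-)\,\ud|Y|^2\preceq-\mu(Y_-)(1-|Y_-|)\,\ud V=-q\,h_-\ud V.\qedhere
\]
\end{proof}

\subsection{Stability and uniqueness}

\begin{Proposition}\label{prop:stab}
There is a constant $\Lambda\ge1$, depending only on $r$, with the following property. Let $Y,Y'$ be admissible, and set
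\[
G:=\int_0^\cdot d_K(Y'_-)\,\ud V+\int_0^\cdot d_K(Y_-)\,\ud V'.
\]
Then
\begin{equation}\label{eq:stab}
\|Y-Y'\|_\infty^2+\|\br{M-M'}\|_*\le\Lambda\big(\|Y_\infty-Y'_\infty\|_\infty^2+\|G\|_*\big).
\end{equation}
Moreover, for all $\sigma$ and all $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:stabp}
|Y_\sigma-Y'_\sigma|^p\le\Lambda\,\E_\sigma\big[|Y_\infty-Y'_\infty|^p+\varepsilon^p+\varepsilon^{-1}G_\infty\big].
\end{equation}
\end{Proposition}

\begin{proof}
1. Set $\delta:=Y-Y'$ and $W:=(V+V')/2$. Consider a time at which Definition \ref{def:adm}(i) holds for $Y$, and put $d':=d_K(Y'_-)$. Then $d'\le|\delta_-|\le2$. We apply \eqref{eq:sphere} with $z$ a point of $K$ closest to $Y'_-$, and obtain
\[
-\delta_-\cdot\nu\le d'+\tfrac12(|\delta_-|+d')^2\le\tfrac12|\delta_-|^2+4d'.
\]
Together with the symmetric inequality, this gives
\begin{equation}\label{eq:delta}
\delta_-\cdot\ud\delta\succeq-|\delta_-|^2\ud W-4\,\ud G.
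\end{equation}
For $\varepsilon>0$, let $\rho:=(|\delta|^2+\varepsilon^2)^{1/2}$ and $H:=(hh')^{1/2}$. The first is a convex function of $\delta$, and the second is a concave function of $(h,h')$. Hence \eqref{eq:convex} yields
\begin{equation}\label{eq:rhoH}
\ud\rho\succeq-\rho_-\ud W-4\varepsilon^{-1}\ud G,\qquad\ud H\preceq-q\,H_-\ud W.
\end{equation}

2. Let $\lambda$ be the least constant such that $\rho\le\lambda H$. It is finite because $H\ge c_r$. By \eqref{eq:loc} and \eqref{eq:rhoH}, we have $\E_\sigma\int_{(\sigma,\infty)}H_-\ud W\le rH_\sigma$, and therefore
\[
\rho_\sigma\le b+\lambda rH_\sigma,\qquad b:=\|\delta_\infty\|_\infty+\varepsilon+4\varepsilon^{-1}\|G\|_*.
\]
It follows that $\lambda\le b/c_r+\lambda r$. Since $|\delta|\le\lambda$, optimizing over $\varepsilon$ gives
\[
\|\delta\|_\infty\le\frac{\|\delta_\infty\|_\infty+4\|G\|_*^{1/2}}{c_r(1-r)}.
\]
By \eqref{eq:delta}, we also have $\ud|\delta|^2\succeq\ud\br{M-M'}-2|\delta_-|^2\ud W-8\,\ud G$. Using \eqref{eq:loc} and \eqref{eq:apriori}, we get
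\[
\|\br{M-M'}\|_*\le(1+2/c_r)\|\delta\|_\infty^2+8\|G\|_*.
\]
This proves \eqref{eq:stab}.

3. Let $\varepsilon\le1$, so that $\rho/H\le3/c_r$. The function $(x,y)\mapsto x^py^{1-p}$ is convex on $(0,\infty)^2$. By \eqref{eq:convex} and \eqref{eq:rhoH}, the process $\Phi:=\rho^pH^{1-p}$ satisfies
\[
\ud\Phi\succeq\big((p-1)q-p\big)\Phi_-\ud W-4p(3/c_r)^{p-1}\varepsilon^{-1}\ud G.
\]
The first term vanishes. As $|\delta|^p\le\Phi\le c_r^{1-p}\rho^p$, inequality \eqref{eq:stabp} follows from \eqref{eq:loc}.
\end{proof}

For two $K$-martingales, $G=0$. Propositions \ref{prop:adm} and \ref{prop:stab} thus imply the following.

\begin{Corollary}\label{cor:unique}
Two $K$-martingales that are bounded by $1$ and have the same $K_r$-valued terminal value are indistinguishable.
\end{Corollary}

\section{Well-posedness in an arbitrary filtration}\label{se:exist}

In this section, $\xi$ is a $K_r$-valued random variable. We construct a $K$-martingale with terminal value $\xi$ by alternating conditional expectations and projections. The projections take place just before predictable times, which allows the scheme to account for predictable jumps.

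\subsection{The projection scheme}

A \emph{grid} $\cT$ is a sequence $0=\tau_0<\tau_1<\cdots$ of finite predictable times that tends to infinity. Its mesh is $\|\sup_k(\tau_{k+1}-\tau_k)\|_\infty$. A grid $\cT'$ \emph{refines} $\cT$ if $\{\tau_k\}_k\subset\{\tau'_j\}_j$ a.s. We set $\cG_k:=\cF_{\tau_k-}$ and look for $K_r$-valued variables $(Z_k)_{k\ge1}$ and a process $Y$ such that
\begin{equation}\label{eq:scheme}
\left\{
\begin{aligned}
&Z_k=P\big(\E[Z_{k+1}|\cG_k]\big),&&k\ge1,\\
&Y_t=\E_t[Z_{k+1}]\ \text{ on }\{\tau_k\le t<\tau_{k+1}\},&&k\ge0,\\
&Y_\infty=\xi.
\end{aligned}
\right.
\end{equation}

\begin{Lemma}\label{le:scheme}
The system \eqref{eq:scheme} has a unique solution $Y=Y^{\xi,\cT}$, and this solution is admissible. For $k\ge1$, we have $Y_{\tau_k-}=Z_k\in K$. The measure $\ud V$ is carried by the times $\tau_k$, $k\ge1$. With $C:=\br M$,
\begin{align}
\Delta V_{\tau_k}&\le\E\big[C([\tau_k,\tau_{k+1}))\,\big|\,\cG_k\big],\qquad k\ge1,\label{eq:jump}\\
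d_K(Y_\sigma)&\le\E_\sigma\big[C((\sigma,\tau_{k+1}))\big]\quad\text{on }\{\tau_k\le\sigma<\tau_{k+1}\},\qquad k\ge0.\label{eq:dist}
\end{align}
\end{Lemma}

\begin{proof}
1. Consider a solution. Since $\tau_k$ is predictable and $Z_k$ is $\cG_k$-measurable, $Y_{\tau_k-}=Z_k$. Put $M^{(0)}_t:=\E_t[Z_1]-Y_0$ and, for $k\ge1$,
\[
a_k:=\E[Z_{k+1}|\cG_k]-Z_k\in N(Z_k),\qquad M^{(k)}_t:=\E_t[Z_{k+1}-Z_k-a_k].
\]
The martingale $M^{(k)}$ vanishes on $[0,\tau_k)$ and equals $M^{(k)}_{\tau_{k+1}-}$ on $[\tau_{k+1},\infty)$. Summing, we find the canonical decomposition of $Y$:
\[
M=\sum_{k\ge0}M^{(k)},\qquad A=\sum_{k\ge1}a_k\mathbf 1_{[\tau_k,\infty)}.
\]
This proves Definition \ref{def:adm}(i). Let $h_t:=\E_t[\psi(Z_{k+1})]$ on $\{\tau_k\le t<\tau_{k+1}\}$. In the same way, $h_{\tau_k-}=\psi(Z_k)$, and the predictable part of $h$ consists of the jumps $\E[\psi(Z_{k+1})|\cG_k]-\psi(Z_k)$. By Lemma \ref{le:step}, these are at most $-q\,h_{\tau_k-}|a_k|$. Hence $Y$ is admissible.

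Lemma \ref{le:step} also bounds $|a_k|$ and $d_K(Y_\sigma)$ by the conditional variances of $Z_{k+1}$ given $\cG_k$ and $\cF_\sigma$. Since $\ud\br{M^{(k)}}=\mathbf 1_{[\tau_k,\tau_{k+1})}\ud C$, this gives \eqref{eq:jump} and \eqref{eq:dist}.

2. For two solutions on the same grid, the process $G$ of Proposition \ref{prop:stab} vanishes. This implies uniqueness.

3. By Lemma \ref{le:step}, $\xi_n:=P(\E[\xi|\cG_n])$ takes values in $K_r$. As $\bigvee_n\cG_n=\cF_\infty$, we have $\xi_n\to\xi$ a.s. A solution $(Z^n,Y^n)$ with terminal value $\xi_n$ is obtained by setting $Z^n_k=\xi_n$ for $k\ge n$ and using the recursion for $k<n$. Letting $\varepsilon\to0$ in \eqref{eq:stabp} gives
\[
|Y^n_t-Y^l_t|^p\le\Lambda\,\E_t|\xi_n-\xi_l|^p.
\]
By Doob's maximal inequality, a subsequence of $(Y^n)$ converges a.s., uniformly on $[0,\infty]$. The variables $Z^n_k=Y^n_{\tau_k-}$ converge along this subsequence, and the three relations in \eqref{eq:scheme} pass to the limit.
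\end{proof}

\subsection{Refinement of the grid}

Write $I_k:=(\tau_k,\tau_{k+1})$ and $I_k^\sigma:=I_k\cap(\sigma,\infty)$. For a predictable nondecreasing process $C$, define
\[
|C|_\cT:=\sup_\sigma\Big\|\E_\sigma\sum_{k\ge0}C(I_k^\sigma)^2\Big\|_\infty^{1/2}.
\]
The intervals are open, so the atoms of $C$ on the grid are not counted. This quantity is subadditive, homogeneous and monotone in the measure $C$. By \eqref{eq:energy}, it is at most $2\|C\|_*$. As $\ud\br{M'}\le2\,\ud\br M+2\,\ud\br{M-M'}$, we obtain
\begin{equation}\label{eq:triangle}
|\br{M'}|_\cT\le2\,|\br M|_\cT+4\,\|\br{M-M'}\|_*.
\end{equation}
The \emph{defect} of the scheme is $\kappa(\xi,\cT):=|\br M|_\cT$, where $M$ is the martingale part of $Y^{\xi,\cT}$. We set $\kappa_0:=1/(64\Lambda)$. The next proposition is the main step of the construction.

\begin{Proposition}\label{prop:refine}
Assume that $\kappa:=\kappa(\xi,\cT)\le\kappa_0$, and let $Y:=Y^{\xi,\cT}$.
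\begin{enumerate}
\item[(i)] For every refinement $\cT'$ of $\cT$, the process $Y':=Y^{\xi,\cT'}$ satisfies
\begin{equation}\label{eq:refine}
\|Y-Y'\|_\infty^2+\|\br{M-M'}\|_*\le8\Lambda\kappa^2.
\end{equation}
\item[(ii)] For every $\varepsilon>0$, there is a refinement $\cT'$, of mesh at most $\varepsilon$, such that
\[
\kappa(\xi,\cT')\le32\Lambda\kappa^2+\varepsilon\le\kappa/2+\varepsilon.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $C:=\br M$ and $C':=\br{M'}$. We estimate the process $G$ attached to $Y$ and $Y'$. Its first part vanishes, because $Y'_{\tau_k-}\in K$ for $k\ge1$.

Fix $\sigma$. For $B\in\cF_\sigma$, the variable $\mathbf 1_{B\cap\{\sigma<\tau'_j\}}d_K(Y_{\tau'_j-})$ is $\cF_{\tau'_j-}$-measurable. Hence \eqref{eq:jump}, applied to $Y'$, gives
\[
\E_\sigma[G_\infty-G_\sigma]\le\E_\sigma\sum_{j:\,\tau'_j>\sigma}d_K(Y_{\tau'_j-})\,C'([\tau'_j,\tau'_{j+1})).
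\]
The terms for which $\tau'_j$ belongs to $\cT$ vanish. For any other term, there is $k$ such that $[\tau'_j,\tau'_{j+1})\subset I_k^\sigma$. Applying \eqref{eq:dist} at rational times of $I_k^\sigma$ and taking a left limit, we get
\[
d_K(Y_{\tau'_j-})\le D_k:=\sup_{t\ge\sigma}\E_t[C(I_k^\sigma)].
\]
Doob's inequality gives $\E_\sigma[D_k^2]\le4\,\E_\sigma[C(I_k^\sigma)^2]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:G}
\E_\sigma[G_\infty-G_\sigma]\le\E_\sigma\sum_{k\ge0}D_k\,C'(I_k^\sigma)\le2\,|C|_\cT\,|C'|_\cT.
\end{equation}

2. Let $\beta$ be the left-hand side of \eqref{eq:refine}. It is finite by \eqref{eq:apriori}. Combining \eqref{eq:stab}, \eqref{eq:G} and \eqref{eq:triangle}, we obtain
\[
\beta\le2\Lambda\kappa\,(2\kappa+4\beta).
\]
Since $8\Lambda\kappa\le1/2$, this proves (i).

3. For $\eta\in(0,\varepsilon]$, set $\tau'_0:=0$ and
\[
\tau'_{j+1}:=\inf\big\{t>\tau'_j:\ C_t-C_{\tau'_j}\ge\eta,\ \text{ or }\ t-\tau'_j\ge\eta,\ \text{ or }\ t\in\{\tau_k\}_k\big\}.
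\]
By right-continuity, the infimum is attained and is strictly larger than $\tau'_j$. It is the d\'ebut of a predictable set that contains its graph, hence a predictable time. Moreover, $\tau'_j\to\infty$, because $C_\infty<\infty$ and $\tau_k\to\infty$. Thus $\cT'$ is a refinement of $\cT$ of mesh at most $\eta$.

By construction, $C((\tau'_j,\tau'_{j+1}))\le\eta$ for all $j$, so that $|C|_{\cT'}^2\le\eta\|C\|_*$. We now apply \eqref{eq:triangle} on the grid $\cT'$ and use (i):
\[
\kappa(\xi,\cT')\le2(\eta\|C\|_*)^{1/2}+32\Lambda\kappa^2.
\]
Taking $\eta$ small proves (ii).
\end{proof}

To start the iteration, we need one grid with a small defect.

\begin{Lemma}\label{le:start}
For every $K_r$-valued $\xi$, there is a grid $\cT$ with $\kappa(\xi,\cT)\le\kappa_0$.
\end{Lemma}

\begin{proof}
Call $\xi$ \emph{good} if such a grid exists. A constant $y_0\in K_r$ is good, since its defect is zero.

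Let $\xi$ be good. Iterating Proposition \ref{prop:refine}(ii), we find a grid $\cT$ with $\kappa(\xi,\cT)\le\kappa_0/4$. Let $\xi'$ be $K_r$-valued, with $\|\xi-\xi'\|_\infty^2\le\kappa_0/(8\Lambda)$. For the two solutions on $\cT$, we have $G=0$. Thus \eqref{eq:stab} and \eqref{eq:triangle} give
\[
\kappa(\xi',\cT)\le2\kappa(\xi,\cT)+4\Lambda\|\xi-\xi'\|_\infty^2\le\kappa_0.
\]
Hence every $K_r$-valued variable within a fixed distance of a good one is good.

Finally, for an arbitrary $\xi$, Lemma \ref{le:step} shows that $\theta\mapsto P((1-\theta)y_0+\theta\xi)$, $\theta\in[0,1]$, is a Lipschitz path of $K_r$-valued variables in $L^\infty$. It joins $y_0$ to $\xi$, so we reach $\xi$ in finitely many steps.
\end{proof}

\subsection{Existence and uniqueness}

\begin{Theorem}\label{thm:main}
For every filtration satisfying the usual conditions and every $K_r$-valued random variable $\xi$, there is a unique $K$-martingale $Y$ with $|Y|\le1$ and $Y_\infty=\xi$. It takes values in $K_r$ and satisfies \eqref{eq:apriori}. If $Y'$ corresponds to a $K_r$-valued $\xi'$, then
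\begin{equation}\label{eq:lip}
|Y_t-Y'_t|^p\le\Lambda\,\E_t|\xi-\xi'|^p,\qquad p=\frac1{1-r},
\end{equation}
where $\Lambda$ depends only on $r$. Moreover, for every $\varepsilon>0$, there is a grid all of whose refinements $\cT$ satisfy $\|Y^{\xi,\cT}-Y\|_\infty\le\varepsilon$.
\end{Theorem}

\begin{proof}
Uniqueness and the estimates follow from Propositions \ref{prop:adm} and \ref{prop:stab}. We prove existence and the last assertion.

1. Lemma \ref{le:start} and Proposition \ref{prop:refine}(ii) provide successive refinements $\cT_n=(\tau^n_k)_k$, with meshes tending to zero, such that $\kappa(\xi,\cT_n)\le(3/4)^n\kappa_0$. Let $Y^n:=Y^{\xi,\cT_n}$.

By \eqref{eq:refine}, the norms $\|Y^{n+1}-Y^n\|_\infty$ and $\|M^{n+1}_\infty-M^n_\infty\|_{L^2}$ are summable. Hence $\|Y^n-Y\|_\infty\to0$ for a c\`adl\`ag process $Y$ with $Y_\infty=\xi$. Also, $M^n$ converges to a square integrable martingale $M$, uniformly in time, a.s. and in $L^2$. It follows that $A^n\to A:=Y-Y_0-M$ uniformly a.s. The process $A$ is predictable. By \eqref{eq:apriori} and \eqref{eq:energy}, $(V^n_\infty)$ is bounded in $L^2$, so Fatou's lemma shows that $V_\infty\in L^2$.

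Inequality \eqref{eq:dist} and Jensen's inequality give $d_K(Y^n_t)\le\kappa(\xi,\cT_n)$. Therefore $Y$ takes values in $K_r$. The last assertion of the theorem follows from \eqref{eq:refine}, applied to $\cT_n$ with $n$ large.

2. It remains to identify the direction of $\ud A$. Fix $z\in K$, $0\le u<v$ and $B\in\cF_u$. Set $\chi:=\mathbf 1_B\mathbf 1_{(u,v]}$ and $g:=\chi\,|z-Y_-|^2$. By \eqref{eq:sphere} and the uniform convergence of $Y^n$,
\begin{equation}\label{eq:vi}
\E\int\chi\,(z-Y_-)\cdot\ud A^n\le\frac12\,\E\int g\,\ud V^n+o(1).
\end{equation}

2.a The left-hand side converges to $\E\int\chi\,(z-Y_-)\cdot\ud A$. Indeed, on $[0,v]$, the process $Y_-$ is a uniform limit of bounded step processes with a.s. finitely many steps. For such an integrand, the integrals converge a.s. and are bounded in $L^2$. The approximation error is controlled by $\sup_n\E[V^n_\infty+V_\infty]$.

2.b Let $g^n_t:=g_{\tau^n_k}$ for $t\in[\tau^n_k,\tau^n_{k+1})$. As $g$ is predictable, \eqref{eq:jump} yields
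\[
\E\int g\,\ud V^n\le\E\int g^n\,\ud\br{M^n}.
\]
Since $g$ is bounded and left-continuous, $g^n\to g$ boundedly and pointwise. By the Kunita--Watanabe inequality, the total variation of $\br{M^n}-\br M$ tends to zero in $L^1$. Passing to the limit in \eqref{eq:vi}, we get
\[
\E\int\chi\,(z-Y_-)\cdot\nu\,\ud V\le\frac12\,\E\int\chi\,|z-Y_-|^2\,\ud\br M.
\]

2.c The sets $B\times(u,v]$ form a semiring that generates the predictable $\sigma$-field on $\Omega\times(0,\infty)$. Hence the last inequality holds for the indicator of any predictable set. Let $\gamma$ be the density, with respect to $\ud V\,\ud\PP$, of the absolutely continuous part of $\ud\br M\,\ud\PP$ on this $\sigma$-field. Then $\gamma<\infty$ and
\[
(z-Y_-)\cdot\nu\le\tfrac12\gamma\,|z-Y_-|^2,\qquad\ud V\,\ud\PP\text{-a.e.}
\]
This holds simultaneously for all $z$ in a countable dense subset of $K$, and thus for all $z\in K$. Hence $\nu\in N(Y_-)$ a.e., and $Y$ is a $K$-martingale.
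\end{proof}

\section{Deterministic grids and the Markovian framework}\label{se:markov}

The grids of Section \ref{se:exist} depend on the terminal value. When martingales do not jump at predictable times, any fine grid can be used.

\begin{Proposition}\label{prop:qlc}
Assume that the filtration is quasi-left-continuous. Let $Y$ be the $K$-martingale of Theorem \ref{thm:main}, and let $(\cT_n)$ be any sequence of grids whose meshes tend to zero. Then $V$ is continuous, and $\sup_t|Y^{\xi,\cT_n}_t-Y_t|\to0$ in probability.
\end{Proposition}

\begin{proof}
At a predictable time, $M$ does not jump, so that $\Delta Y=\Delta A\in N(Y_-)$. Inequality \eqref{eq:sphere} gives $|\Delta A|^2\le|\Delta A|^3/2$. As $|\Delta Y|\le2r<2$, this forces $\Delta A=0$. Hence $V$ is continuous.

Let $G^n$ be attached to $Y$ and $Y^n:=Y^{\xi,\cT_n}$, and let $I^n_k$ be the open intervals of $\cT_n$. By \eqref{eq:dist} and optional projection,
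\[
\E[G^n_\infty]=\E\int d_K(Y^n)\,\ud V\le\E\Big[\br{M^n}_\infty\sup_kV(I^n_k)\Big].
\]
The first factor is bounded in $L^2$, by \eqref{eq:apriori} and \eqref{eq:energy}. The second tends to zero in $L^2$, because $V$ has uniformly continuous paths and $V_\infty\in L^2$. Thus $\E[G^n_\infty]\to0$. We conclude by \eqref{eq:stabp} and Doob's maximal inequality, letting first $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We deduce the convergence of the scheme that alternates diffusion and projection. For the heat semigroup and a sphere, this scheme is studied, e.g., in \cite{LY}. Here the semigroup may be nonlocal and nonsymmetric, and the data are only measurable.

\begin{Corollary}
Let $(T_t)$ be a conservative Feller semigroup on a locally compact separable metric space $E$. For every Borel map $u:E\to K_r$, the limit
\[
S_tu(x):=\lim_{n\to\infty}(P\circ T_{t/n})^nu(x)
\]
exists for all $t>0$ and $x\in E$. The maps $S_t$ form a semigroup, and
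\[
|S_tu-S_tu'|^p\le\Lambda\,T_t\big(|u-u'|^p\big).
\]
\end{Corollary}

\begin{proof}
Let $X$ be the associated process, started at $x$. Its augmented natural filtration is quasi-left-continuous. Let $Y$ be the $K$-martingale with terminal value $u(X_t)$. On the grid $\tau_k=kt/n$, the Markov property gives $P(Y^n_0)=(P\circ T_{t/n})^nu(x)$. By Proposition \ref{prop:qlc}, the limit exists and equals $Y_0$. The estimate is then \eqref{eq:lip}.

For $0<v<t$, grids with $n$ equal steps in each of $[0,v]$ and $[v,t]$ show in the same way that $Y_v=Y_{v-}=S_{t-v}u(X_v)$. The process $Y$ stopped at $v$ is the $K$-martingale with this terminal value. Hence $S_tu=S_vS_{t-v}u$.
\end{proof}

\section{Fractional harmonic maps}\label{se:maps}

We now turn to the Dirichlet problem. The argument uses the barrier of Section \ref{se:geometry} directly on weak solutions, and needs no regularity theory. We then give examples that show the optimality of our assumption.

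Suppose that $K$ is a smooth compact submanifold without boundary. Let $\Pi_y$ be the orthogonal projection onto $T_yK$, and let $\Pi_y^\perp:=\mathrm{Id}-\Pi_y$. Fix $s\in(0,1)$ and a bounded open set $U\subset\R^n$. Define
\[
\cE(u,v):=\frac12\iint_{\R^{2n}\setminus(U^c\times U^c)}\frac{(u(x)-u(y))\cdot(v(x)-v(y))}{|x-y|^{n+2s}}\,\ud x\,\ud y,
\]
and $\cE(u):=\cE(u,u)$. Let $\cH$ be the space of bounded measurable functions on $\R^n$, scalar or vector-valued, with finite energy. Let $\cH_0$ be the subspace of those that vanish a.e. outside $U$. The space $\cH$ is stable under products and under composition with Lipschitz maps.

A $K$-valued map $u\in\cH$ is \emph{weakly $s$-harmonic} in $U$ if $\cE(u,\varphi)=0$ for every $\varphi\in\cH_0$ such that $\varphi\in T_uK$ a.e.

\begin{Theorem}\label{thm:maps}
Let $g\in\cH$ take values in $K_r$ outside $U$. Then there is exactly one weakly $s$-harmonic map $u\in g+\cH_0$ with $|u|\le1$. It takes values in $K_r$, and every $K$-valued map $v\in g+\cH_0$ satisfies
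\begin{equation}\label{eq:coercive}
\cE(v)\ge\cE(u)+(1-r)\,\cE(v-u).
\end{equation}
In particular, $u$ is the unique minimizer of $\cE$ among all $K$-valued maps with exterior data $g$.
\end{Theorem}

\begin{proof}
1. We begin with identities valid for any $K$-valued $u\in\cH$. For $x\in U$, set
\[
\Gamma(x):=\frac12\int_{\R^n}\frac{|u(y)-u(x)|^2}{|x-y|^{n+2s}}\,\ud y,\qquad
\nu(x):=\int_{\R^n}\frac{\Pi^\perp_{u(x)}(u(y)-u(x))}{|x-y|^{n+2s}}\,\ud y.
\]
Since $N(y)=(T_yK)^\perp$, inequality \eqref{eq:sphere} reads $|\Pi_y^\perp(z-y)|\le|z-y|^2/2$. Hence $\nu$ is defined a.e., $\nu\in N(u)$, and $|\nu|\le\Gamma\in L^1(U)$.

For $\varphi\in\cH_0$, the same bound allows us to split $\cE(u,\Pi_u^\perp\varphi)$ into two absolutely convergent integrals, which are equal by symmetry. This gives
\begin{equation}\label{eq:EL}
\cE(u,\varphi)=\cE(u,\Pi_u\varphi)-\int_U\nu\cdot\varphi.
\end{equation}
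For scalar $\eta\in\cH_0$, expanding the integrand yields $\cE(u,\eta u)=\frac12\cE(|u|^2,\eta)+\int_U\eta\Gamma$. Consequently,
\begin{equation}\label{eq:sub}
\tfrac12\cE(|u|^2,\eta)\le\cE(u,\eta\,\Pi_uu)-\int_U\eta\,(1-|u|)\,|\nu|,\qquad0\le\eta\in\cH_0.
\end{equation}

2. Suppose that $u\in g+\cH_0$ is $K_1$-valued and satisfies
\begin{equation}\label{eq:onesided}
\cE(u,\eta\,\Pi_uu)\le0,\qquad0\le\eta\in\cH_0.
\end{equation}
This inequality holds, in particular, if $u$ is weakly $s$-harmonic. With $\eta:=(|u|^2-r^2)^+\in\cH_0$, we deduce from \eqref{eq:sub} that $\cE(\eta)\le\cE(|u|^2,\eta)\le0$. Hence $\eta=0$, that is, $|u|\le r$.

3. We prove existence. The set of $K_1$-valued maps in $g+\cH_0$ is not empty. Indeed, by Lemma \ref{le:step}, one may project $g$ onto the convex hull of $K_r$ and then apply $P$. By the fractional Rellich theorem and Fatou's lemma, $\cE$ has a minimizer $u$ in this set.

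Let $(\phi_t)$ be the flow on $K$ of the tangent field $y\mapsto-\Pi_yy$. It satisfies $|\phi_t(y)|\le|y|$ for $t\ge0$. Thus $u_\varepsilon:=\phi_{\varepsilon\eta}(u)$ is a competitor whenever $\varepsilon>0$ and $0\le\eta\in\cH_0$. The quotients $(u_\varepsilon-u)/\varepsilon$ are Lipschitz functions of $(u,\eta)$, uniformly for $\varepsilon\le1$, and converge to $-\eta\,\Pi_uu$. Minimality and dominated convergence give \eqref{eq:onesided}. By step 2, $|u|\le r$.

It follows that $P(u+\varepsilon\varphi)$ is a competitor for every $\varphi\in\cH_0$ and all small $\varepsilon$ of either sign. Differentiating the energy at $\varepsilon=0$ shows that $u$ is weakly $s$-harmonic.

4. Let now $u\in g+\cH_0$ be any weakly $s$-harmonic map with $|u|\le1$. By step 2, $|u|\le r$. Set $h:=\psi(u)$, and let $0\le\eta\in\cH_0$. We apply \eqref{eq:barrier} to $(u(x),u(y))$ and to $(u(y),u(x))$, with weights $\eta(x)$ and $\eta(y)$. Writing the variables as subscripts, we obtain
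\[
(h_x-h_y)(\eta_x-\eta_y)\ge-\tfrac12\big(|u_x|^2-|u_y|^2\big)\big(\mu(u_x)\eta_x-\mu(u_y)\eta_y\big).
\]
We integrate this inequality and use \eqref{eq:sub} with the test function $\mu(u)\eta$. This gives
\begin{equation}\label{eq:super}
\cE(h,\eta)\ge\int_U\eta\,\mu(u)(1-|u|)\,|\nu|=q\int_U\eta\,h\,|\nu|.
\end{equation}

5. We conclude by the ground state substitution (see, e.g., \cite{FS}), followed by a comparison of energies as for the equator map in \cite{JK83}. For $w\in\cH_0$,
\[
(h_x-h_y)\Big(\frac{|w_x|^2}{h_x}-\frac{|w_y|^2}{h_y}\Big)=|w_x-w_y|^2-h_xh_y\Big|\frac{w_x}{h_x}-\frac{w_y}{h_y}\Big|^2.
\]
Taking $\eta=|w|^2/h$ in \eqref{eq:super}, we get $\int_U|\nu|\,|w|^2\le r\,\cE(w)$. Let $v\in g+\cH_0$ be $K$-valued, and set $w:=v-u$. By \eqref{eq:EL} and \eqref{eq:sphere},
\[
\cE(v)-\cE(u)=\cE(w)-2\int_U\nu\cdot w\ge\cE(w)-\int_U|\nu|\,|w|^2\ge(1-r)\,\cE(w).
\]
This is \eqref{eq:coercive}. Every weakly $s$-harmonic map in $g+\cH_0$ that is bounded by $1$ is therefore the strict minimizer, which proves uniqueness.
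\end{proof}

We now show that both theorems fail for $r=1$. Let $K$ be the unit circle in $\R^2$, whose reach is $1$, and let $e_1:=(1,0)$.

For Theorem \ref{thm:maps}, take $n=1$, $s\ge1/2$ and $U=(-1,1)$. Prescribe the values $-e_1$ on $(-\infty,-1]$ and $e_1$ on $[1,\infty)$. There is a $K$-valued minimizer $u$ with these data, and $u\in H^s(-2,2)$. A function in this space that takes only two values is constant. Hence $u$ does not take all its values in $\{-e_1,e_1\}$. Its reflection across the first axis is then a different minimizer.

For Theorem \ref{thm:main}, let the filtration be trivial before time $1$, and let $\xi$ be $\cF_1$-measurable and uniform on $\{-e_1,e_1\}$. For any $y\in K$, the process
\[
Y:=y\,\mathbf 1_{[0,1)}+\xi\,\mathbf 1_{[1,\infty)}
\]
has the drift $A=-y\,\mathbf 1_{[1,\infty)}$, which is normal to $K$ at $y$. All these processes are $K$-martingales with terminal value $\xi$.

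\begin{Remark}
The last example remains valid when $K$ is the closed upper half-circle. This set is intrinsically a segment, and on it continuous martingales are determined by their terminal values. Thus the intrinsic convexity conditions of the continuous theory do not give uniqueness in the presence of jumps. The examples show that our radius is the best possible among conditions expressed in terms of the reach alone. They do not show that the condition is necessary for a given target.
\end{Remark}

\end{document}
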